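\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Aut}{Aut}

\title{Simple left braces of arbitrary derived length:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bachiller, Ced\'o, Jespers and Okni\'nski constructed finite simple left
braces whose multiplicative groups have arbitrary derived length. We give a
short, self-contained proof of their theorem, for the same braces and under
weaker hypotheses. The multiplicative group is a tower of faithful modules,
and both the simplicity and the derived length follow from this in a few
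lines. The same argument proves the simplicity criterion for their second
family of braces, and shows that any two primes suffice to obtain every
derived length $d\ge3$.
\end{abstract}

\section{The theorem}

A \emph{left brace} \cite{Rump} is a group $(B,\cdot)$ with an abelian group
law $\oplus$ such that every map $\lambda_x\colon y\mapsto xy\ominus x$ is
additive. An \emph{ideal} is a normal subgroup of $(B,\cdot)$ that is stable
under all $\lambda_x$. A brace $B\ne1$ is \emph{simple} if its only ideals
are $1$ and $B$.

We recall the construction of \cite[\S5.1]{BCJO}, in slightly greater
generality. Let $n\ge2$ and let $p_1,\dots,p_n$ be distinct primes. Choose a
power $q>1$ of $p_1$ with $q\equiv1\pmod{p_2\cdots p_n}$. The cyclic group
\[
A=\F_{p_2}\times\dots\times\F_{p_n}
\]
embeds in $\F_q^\times$. Any such embedding gives an action $\alpha$ of $A$
on $T_1=V_1=(\F_q,+)$. For $2\le j\le n$, let $V_j$ be the space of functions
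$T_{j-1}\to\F_{p_j}$ modulo constants, on which $T_{j-1}$ acts by left
translation, and put
\[
T_j=V_j\rtimes T_{j-1},\qquad
\alpha_a(f,t)=(f\circ\alpha_a^{-1},\,\alpha_a(t)).
\]
As $p_j\nmid|T_{j-1}|$, each element of $V_j$ has a unique representative
whose values sum to zero. Using these representatives, put
$b_j(f,f')=-\sum_x f(x)f'(x)$.

Let $B_n$ be the group $T_n\rtimes A$. Its elements are the pairs $(v,a)$
with $v\in V_n\times\dots\times V_1$ and $a\in A$. With $v+w$ computed
coordinatewise, define
\[
(v,a)\oplus(w,c)=\bigl(v+w,\ a+c+(b_2(v_2,w_2),\dots,b_n(v_n,w_n))\bigr).
\]

\begin{theorem}\label{main}
$B_n$ is a simple left brace, and its multiplicative group has derived
length $n+1$.
\end{theorem}

Bachiller, Ced\'o, Jespers and Okni\'nski \cite[Theorem~5.3]{BCJO} proved
this when $q=p_1$ and $p_j\mid p_i-1$ for all $i<j$. In that case $T_j$ is
their $\overline G_j$ and $B_n$ is their $\overline G_n\rtimes_\circ A$.
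They write the form as $(\sum f)(\sum f')-\sum ff'$, which on
representatives with sum zero is our $b_j$.

\paragraph{Previous work.}
The first finite simple left braces of non-prime order are due to Bachiller
\cite{B}, and more were found in \cite{BCJO18}. All of these have derived
length at most $3$. The later families of Ced\'o, Jespers and Okni\'nski
\cite{CJO20,CJO21} have derived length $2$. Damele's recent kernel--wreath
construction \cite{D1} turns one such brace into an infinite tower of simple
braces involving the same primes. These are different braces, and the main
theorems of \cite{D1} do not address derived length.

The only earlier proof of \cite[Theorem~5.3]{BCJO} that we know is the
original one. It proves simplicity by induction on $n$, with three cases in
the base and three in the inductive step. For the derived length it
determines the whole derived series of $K[G]\rtimes G$, using augmentation
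ideals and Maschke's theorem \cite[Lemma~4.3]{BCJO}, and then runs two more
inductions. The primes come from Dirichlet's theorem. The second family of
\cite{BCJO} is treated by a separate case analysis \cite[Theorem~5.7]{BCJO}.

\paragraph{What is new.}
Our proof rests on the observation that the whole group $T_{j-1}\rtimes A$
acts \emph{faithfully} on $V_j$.
\begin{itemize}
\item An ideal that meets $T_j\rtimes A$ non-trivially must then meet $V_j$
non-trivially, simply because it is a normal subgroup. This removes all six
cases, and the simplicity of $B_{n-1}$ is not needed.
\item One iterated commutator gives the derived length, so no term of the
derived series has to be determined.
\item The congruences between the primes, and hence Dirichlet's theorem, are
not needed.
\end{itemize}
The proof occupies Sections~\ref{towers} and~\ref{proof} and quotes no
result on braces. In Section~\ref{further} we deduce
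\cite[Theorem~5.7]{BCJO} and a two-prime existence theorem from the same
propositions.

The addition we use is an instance of the asymmetric product of Catino,
Colazzo and Stefanelli \cite{CCS}. The use of a non-degenerate form in step
(b) below is taken from \cite{BCJO}. The group-theoretic facts we use are
standard, and we include their proofs.

\section{Towers of faithful modules}\label{towers}

If a group $H$ acts on an abelian group $M$, we write $[M,H]$ for the
subgroup generated by all $hm-m$. The derived series of $H$ is
$H=H^{(0)}\supseteq H^{(1)}\supseteq\cdots$.

A \emph{tower} consists of finite abelian groups $A,V_1,\dots,V_n$, groups
\[
G_0=A,\qquad G_j=V_j\rtimes G_{j-1}\quad(1\le j\le n),
\]
and a set $J\subseteq\{1,\dots,n\}$ containing $n$, subject to the following
conditions.
\begin{itemize}
\item[(T1)] $G_{j-1}$ acts faithfully on $V_j$, for every $j$.
\item[(T2)] For $j\in J$, the group $V_j$ is a vector space over a prime
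field $\F_{p_j}$, with a given non-degenerate $G_{j-1}$-invariant symmetric
bilinear form $b_j$.
\item[(T3)] $A=\prod_{j\in J}A_j$, where $A_j=(\F_{p_j},+)$.
\end{itemize}

We regard all $G_j$ and $V_j$ as subgroups of $G=G_n$. Let $V$ be the
external direct product $V_n\times\dots\times V_1$, and write the element
$g=v_n\cdots v_1a$ of $G$ as $(v,a)\in V\times A$. Let $\rho_g\in\Aut(V)$ act
on each $V_j$ as the image of $g$ in $G_{j-1}$ does. The multiplication rule
for semidirect products gives
\begin{align}
g\cdot(w,c)&=(v+\rho_gw,\ a+c)&&\text{for } g=(v,a),\label{mult}\\
gwg^{-1}w^{-1}&=(\rho_g-1)w&&\text{for } g\in G_j,\ w\in V_j.\label{comm}
\end{align}

For $v,w\in V$ put $b(v,w)=(b_j(v_j,w_j))_{j\in J}\in A$, and define
\[
(v,a)\oplus(w,c)=(v+w,\ a+c+b(v,w)).
\]
Since $b$ is symmetric and bi-additive, this is an abelian group law, in
which the negative of $(v,a)$ is $(-v,\,b(v,v)-a)$. By \eqref{mult},
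\begin{equation}\label{lambda}
\lambda_g(w,c)=(\rho_gw,\ c-b(v,\rho_gw))\qquad\text{for } g=(v,a).
\end{equation}
This is the map $(w,c)\mapsto(\rho_gw,c)$ followed by the map
$(w,c)\mapsto(w,c-b(v,w))$. The first preserves $\oplus$ because $b$ is
invariant, and the second because $b$ is bi-additive. So $(G,\oplus,\cdot)$
is a left brace.

\begin{proposition}\label{simple}
The brace $G$ is simple if and only if $[V_j,G_{j-1}]=V_j$ for all $j$.
\end{proposition}

\begin{proof}
Let $I\neq1$ be an ideal and let $j\in J$.

(a) \emph{If $I\cap G_j\ne1$, then $I\cap V_j\ne1$.} Indeed, an element of
$I\cap G_j$ outside $V_j$ acts non-trivially on $V_j$ by (T1). Then
\eqref{comm} gives a non-trivial commutator in $I\cap V_j$.

(b) \emph{If $I\cap V_j\ne1$, then $A_j\subseteq I$.} By (T2) there are
$v\in I\cap V_j$ and $w\in V_j$ with $b_j(w,v)\ne0$. As $\rho_wv=v$, formula
\eqref{lambda} gives $v^{-1}\lambda_w(v)=(0,-b(w,v))$. This element of $I$
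generates $A_j$.

Taking $j=n$ in (a) and (b), we get $A_n\subseteq I$. But $A_n$ lies in
every $G_j$, so (a) and (b) now apply to every $j\in J$. Hence
$G_0=A\subseteq I$. Whenever $G_{j-1}\subseteq I$, we have
$[V_j,G_{j-1}]\subseteq I$ by \eqref{comm}. So if the stated condition
holds, $I$ contains $G_1,\dots,G_n$ in turn, and $G$ is simple.

For the converse, let $\pi\colon G\to V_j/[V_j,G_{j-1}]$ send $(v,a)$ to the
class of $v_j$. It is a surjective homomorphism by \eqref{mult}, and
$\pi\lambda_g=\pi$ by \eqref{lambda}. Its kernel is therefore an ideal
containing $A$. If $G$ is simple, this forces $V_j=[V_j,G_{j-1}]$.
\end{proof}

\begin{proposition}\label{length}
Let $p_0,\dots,p_n$ be primes such that $p_0$ divides $|A|$. Suppose that,
for $1\le j\le n$, the group $V_j$ is an $\F_{p_j}$-space and
$p_j\ne p_{j-1}$. Then the group $G$ has derived length $n+1$.
\end{proposition}

\begin{proof}
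As $G$ has a normal series with $n+1$ abelian factors, $G^{(n+1)}=1$. It
suffices to show that $G_j^{(j)}$ contains an element of order $p_j$ for
$0\le j\le n$. This is clear for $j=0$.

Let $h\in G_{j-1}^{(j-1)}$ have order $p_{j-1}$, and let $\delta$ be the
endomorphism $\rho_h-1$ of $V_j$. Since $h\in G_j^{(i)}$ for every $i<j$,
formula \eqref{comm} gives $\delta^iV_j\subseteq G_j^{(i)}$ for
$i=1,\dots,j$ in turn. If $m$ is any power of $p_j$, then $h^m\neq1$, so
$\delta^m=\rho_h^m-1$ is non-zero on $V_j$ by (T1). Thus $\delta$ is not
nilpotent, and $\delta^jV_j$ contains an element of order $p_j$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

For a finite set $X$, let $D_p(X)$ be the space of functions $X\to\F_p$
whose values sum to zero.

\begin{lemma}\label{perm}
Let a group $H$ act faithfully and transitively on $X$, and let $p$ be a
prime not dividing $|X|$. Then $D=D_p(X)$ is a faithful $H$-module,
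$[D,H]=D$, and the $H$-invariant form $\sum_xf(x)f'(x)$ is non-degenerate
on $D$.
\end{lemma}

\begin{proof}
Since $p\nmid|X|$, the non-degenerate space $\F_p^X$ is the orthogonal
direct sum of $D$ and the constants. So $D$ is non-degenerate. As $H$ is
faithful on $\F_p^X$ and fixes the constants, it is faithful on $D$, and
$[D,H]=[\F_p^X,H]$. The latter space is spanned by the differences
$e_{hx}-e_x$ of standard basis vectors, so it equals $D$ by transitivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $G_0=A$ and $G_j=T_j\rtimes A$. Each non-zero element of $A$ acts on
$V_1=\F_q$ as a scalar different from $1$. So $V_1$ is faithful and
$[V_1,A]=V_1$.

Let $j\ge2$, and let $(t,a)\in G_{j-1}$ permute the set $T_{j-1}$ by
$x\mapsto t\,\alpha_a(x)$. This makes $V_j\cong D_{p_j}(T_{j-1})$ a
$G_{j-1}$-module. In $V_j\rtimes G_{j-1}$, conjugation by $a\in A$ induces
$\alpha_a$ on the normal subgroup $T_j$, so $G_j=V_j\rtimes G_{j-1}$.

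The action on $T_{j-1}$ is transitive. It is also faithful: if $(t,a)$ fixes
every $x$, then $x=1$ gives $t=1$, and then $a=0$ because $A$ is faithful on
$T_1\subseteq T_{j-1}$. By Lemma~\ref{perm}, $V_j$ is faithful,
$[V_j,G_{j-1}]=V_j$, and $b_j$ is invariant and non-degenerate.

Thus $B_n$ is the brace of a tower with $J=\{2,\dots,n\}$. It is simple by
Proposition~\ref{simple}. Its derived length is $n+1$ by
Proposition~\ref{length}, with $p_0=p_2$.
\end{proof}

\section{Two further consequences}\label{further}

The second family of \cite{BCJO}, used for instance in \cite{CO,D2}, is
defined as follows. Let $p$ be a prime. For $1\le i\le s$, let $U_i$ be a
finite $\F_p$-space with a non-degenerate symmetric bilinear form. Let
$\gamma_i\in(\Z/l_i)^\times$ have order $p$, with $\gamma_i-1$ invertible.
Let $c_i$ and $f_i$ be isometries of $U_i$, of orders $l_i$ and $p$, such
that $f_ic_i=c_i^{\gamma_i}f_i$.

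Let $(U,\beta)$ be the orthogonal sum of the $U_i$, and let
$L=\prod_i\Z/l_i$. Let $\mu\in\F_p$ act on $\Z/l_i$ as $\gamma_i^\mu$, and
let $(x,\mu)\in L\rtimes\F_p$ act on $U_i$ as $c_i^{x_i}f_i^\mu$. The brace
of \cite[\S5.2]{BCJO} is the group $U\rtimes(L\rtimes\F_p)$ with addition
\[
(u,x,\mu)\oplus(u',x',\mu')=(u+u',\ x+x',\ \mu+\mu'+\beta(u,u')).
\]

\begin{corollary}[{\cite[Theorem~5.7]{BCJO}}]
This brace is simple if and only if $\im(c_i-1)+\im(f_i-1)=U_i$ for all $i$.
\end{corollary}

\begin{proof}
Take $n=2$, $J=\{2\}$, $A=\F_p$, $V_1=L$ and $V_2=U$. The conditions on the
$\gamma_i$ show that $L$ is faithful and $[L,A]=L$. If $(x,\mu)$ acts
trivially on $U$, then $f_i^\mu=c_i^{-x_i}$ commutes with $c_i$, so
$\gamma_i^\mu=1$. Hence $\mu=0$, and then $x=0$. So we have a tower, and by
Proposition~\ref{simple} the brace is simple if and only if $[U,G_1]=U$.
Finally, the identity $gh-1=(g-1)h+(h-1)$ gives
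$[U_i,G_1]=\im(c_i-1)+\im(f_i-1)$.
\end{proof}

The order of $B_n$ involves $n$ primes. Our propositions do not require the
$V_j$ to have pairwise coprime orders, so two primes are enough.

\begin{corollary}
For any two distinct primes $p,r$ and any $d\ge3$, there is a simple left
brace of order $p^kr^l$, for some $k,l$, whose multiplicative group has
derived length $d$.
\end{corollary}

\begin{proof}
Let $n=d-1$ and let $p_0,\dots,p_n$ alternate between $p$ and $r$. Put
$J=\{n-1,n\}$ and $G_0=A=\F_{p_{n-1}}\times\F_{p_n}$, and let $V_0$ be the
subgroup of $A$ of order $p_0$. Given $G_{j-1}$ and its non-trivial normal
$p_{j-1}$-subgroup $V_{j-1}$, put
\[
V_j=\bigoplus_{X\in G_{j-1}/V_{j-1}}D_{p_j}(X)\ \subseteq\ \F_{p_j}^{\,G_{j-1}},
\]
with the left translation action of $G_{j-1}$ and the form
$\sum_xf(x)f'(x)$. Apply Lemma~\ref{perm} to the regular action of $V_{j-1}$
on each coset $X$. It shows that the form is non-degenerate, that
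$[V_j,V_{j-1}]=V_j$, and that $V_{j-1}$ acts faithfully. Every element of
$G_{j-1}$ outside $V_{j-1}$ moves the summands, which are non-zero, so
$G_{j-1}$ acts faithfully too. The groups $G_j=V_j\rtimes G_{j-1}$ therefore
form a tower, and Propositions~\ref{simple} and~\ref{length} apply.
\end{proof}

\end{document}
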